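# Entropy of empirical measures without domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a $C^1$ diffeomorphism with a continuous invariant splitting $E\oplus F$ on a trapping region. We prove an inequality that holds for every empirical limit of almost every point, with no hyperbolicity or domination hypothesis. It bounds the expansion carried by the ergodic components whose entropy is smaller than their mean logarithmic Jacobian along $F$. It yields the existence and basin theorems of Bai, Lin and Tian under weaker hypotheses. For $C^{1+\alpha}$ surface diffeomorphisms with such a splitting, we show that almost every point with a positive upper Lyapunov exponent lies in the basin of an SRB measure. We also prove Pesin's formula, in all dimensions, for physical-like measures for which one of the Oseledets bundles $E^{cs}$, $E^u$ extends continuously and invariantly, together with a $C^{1+\alpha}$ version that needs no invariant bundle.

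## 1. Results

### 1.1 Setting

Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian $d$-manifold $M$. Let $U$ be open with $f(\overline U)\subset U$, and put $\Lambda=\bigcap_{n\ge0}f^n(U)$. The case $U=M$ is allowed.

We write $S_n\varphi=\sum_{j<n}\varphi\circ f^j$ and $\mathcal E_n(x)=\frac1n\sum_{j<n}\delta_{f^jx}$. The set of limit points of $(\mathcal E_n(x))_n$ is $p\omega(x)$. Entropy is denoted by $h(\mu)$, and $m(A)=\|A^{-1}\|^{-1}$. "Almost every" refers to volume unless a measure is named.

Except in Theorem 4 and Corollary 5, we assume that $T_{\overline U}M=E\oplus F$ is a continuous $Df$-invariant splitting with $\dim F=k$ and $1\le k<d$. Put
$$\psi=\log|\det Df|_F|,\qquad \lambda_F=\lim_n\tfrac1n\log m(Df^n|_F),\qquad \lambda_E=\lim_n\tfrac1n\log\|Df^n|_E\|.$$
Let $\Lambda_0$ be the set of $z\in\Lambda$ such that $\mathcal E_n(z)$ converges to an ergodic measure $\mu_z$, and $\lambda_E(z)$, $\lambda_F(z)$ exist and equal their $\mu_z$-typical values. It has full measure for every invariant measure on $\Lambda$. Define the invariant Borel sets
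$$G=\Big\{z\in\Lambda_0: h(\mu_z)\ge\int\psi\,d\mu_z\Big\},\qquad H=\{z\in\Lambda_0:\lambda_E(z)<0<\lambda_F(z)\}.$$

If $z\in G$ and $\lambda_E(z)\le0<\lambda_F(z)$, then Ruelle's inequality shows that $\mu_z$ satisfies Pesin's formula: its entropy equals the sum of its positive exponents. If $f$ is $C^{1+\alpha}$, such a measure is an SRB measure [LY, Br].

For $f$ of class $C^{1+\alpha}$, let $\mathcal B$ be the union of the basins $B(\nu)=\{x:\mathcal E_n(x)\to\nu\}$ of the ergodic SRB measures $\nu$ with $\nu(H)=1$. These basins have positive volume [PS], so there are at most countably many.

### 1.2 Previous results

The main theorems of Bai, Lin and Tian [BLT] are the following. Their Theorem B assumes that, for some $a\ge0$, a positive-volume set of points $x$ satisfies the *coordinated* condition
$$\int\min(\lambda_F-a,\ a-\lambda_E)\,d\nu>0\quad\text{for every }\nu\in p\omega(x).\tag{C}$$
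(This form of the hypothesis is given by their Lemma 6.1.) It produces an ergodic measure with $\lambda_F>a>\lambda_E$ and $h\ge\int\psi$. If $a=0$ and $f$ is $C^{1+\alpha}$, almost every such $x$ lies in $\mathcal B$.

The hypothesis of their Theorem A(2) implies (C). Their Theorem A(1) gives a measure with $\lambda_F>a\ge\lambda_E$ and $h\ge\int\psi$. It assumes $\|Df^p|_E\|\le e^{ap}$ on all of $\Lambda$. It also assumes, on a set of positive volume, average domination from time zero and a lower average expansion rate along $F$ greater than $a$. These theorems build on Mi, Cao and Yang [MCY].

The other results relevant here are these.

* For *dominated* splittings, Burguet and Yang [BY] obtain an ergodic measure with $\lambda_F>a\ge0$ and $h\ge\int\psi$ when, on a set of positive volume,
$$\chi_F(x):=\sup_{\nu\in p\omega(x)}\int\lambda_F\,d\nu>a.$$
* For a $C^r$ surface diffeomorphism with $r>1$, Burguet [Bu2] covers by SRB basins almost all points whose upper exponent exceeds $\frac1r\lim_n\frac1n\log\|Df^n\|_\infty$. This threshold is sharp in general. The higher-dimensional results of Ben Ovadia and Burguet [BOB] also need either $C^\infty$ smoothness or large exponents.
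* Catsigeras, Cerminara and Enrich [CCE] prove $h\ge\int\psi$ for physical-like measures under domination. Without domination, Liao and Yu [LiY] prove Pesin's formula for ergodic physical-like measures with $\dim E^u=1$ whose splitting $E^{cs}\oplus E^u$ extends continuously and invariantly to a trapping neighbourhood.
* Tsujii [Ts] proves that an ergodic measure without zero exponents is SRB if a positive-volume set of points is generic for it and has the same exponents. For $C^\infty$ maps, Burguet [Bu1] bounds the entropy of empirical limits from below by pointwise exponents.

### 1.3 New results

Define
$$\theta(x)=\sup\Big\{\int\lambda_E\,d\nu:\ \nu\in p\omega(x),\ \int\lambda_E\,d\nu\ge\int\lambda_F\,d\nu\Big\},\qquad\sup\emptyset=-\infty.$$
Only limit measures for which $F$ fails to dominate $E$ in the mean contribute to $\theta$.

**Theorem 1.** *For almost every $x\in U$, every $\mu\in p\omega(x)$ and every $a\ge0$,*
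$$\int_{\Lambda\setminus G}(\lambda_F-a)^+\,d\mu\ \le\ \int(a-\lambda_F)^+\,d\mu+(\theta(x)-a)^+.\tag{1}$$
*If $f$ is $C^{1+\alpha}$, then for almost every $x\in U\setminus\mathcal B$ the same holds with $G$ replaced by $G\setminus H$.*

**Corollary 2.** *The following hold for almost every $x\in U$ and all $a\ge0$.*

**(a)** *If $\chi_F(x)>\max(a,\theta(x))$, then some $\mu\in p\omega(x)$ gives positive mass to $G\cap\{\lambda_F>a\}$. In particular, there is an ergodic measure with $\lambda_F>a$ and $h\ge\int\psi$.*

**(b)** *Let $Y$ be $\{\lambda_E\le a\}$ or $\{\lambda_E<a\}$. Suppose that $\theta(x)\le a$ and that some $\mu\in p\omega(x)$ satisfies*
$$\int_Y(\lambda_F-a)^+\,d\mu>\int(a-\lambda_F)^+\,d\mu.\tag{2}$$
*Then $\mu(G\cap Y\cap\{\lambda_F>a\})>0$. For $a=0$ the corresponding ergodic components satisfy Pesin's formula. If $a=0$, $Y=\{\lambda_E<0\}$ and $f$ is $C^{1+\alpha}$, then $x\in\mathcal B$.*

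**(c)** *If $\dim E=1$ and $\chi_F(x)>\max(0,\theta(x))$, then some $\mu\in p\omega(x)$ gives positive mass to $G\cap H$. If moreover $f$ is $C^{1+\alpha}$, then $x\in\mathcal B$.*

On surfaces the true Lyapunov exponent suffices, with no threshold and no condition on $\theta$.

**Theorem 3.** *Let $d=2$. For almost every $x\in U$ with $\limsup_n\frac1n\log\|D_xf^n\|>0$, some $\mu\in p\omega(x)$ gives positive weight to ergodic components of saddle type that satisfy Pesin's formula. If $f$ is $C^{1+\alpha}$, almost every such $x$ lies in the basin of an ergodic hyperbolic SRB measure.*

We now drop the splitting. Let $\lambda_1\ge\dots\ge\lambda_d$ be the Lyapunov exponents and let $1\le k<d$. Call an invariant probability $\mu$, not necessarily ergodic, *$k$-separated* if $\lambda_k>\lambda_{k+1}$ $\mu$-almost everywhere. Let $E^+$ and $E^-$ be its fast and slow Oseledets bundles, of dimensions $k$ and $d-k$. Put $\Sigma_k(\mu)=\int(\lambda_1+\dots+\lambda_k)\,d\mu$.

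**Theorem 4.** *Let $\mu$ be $k$-separated and let $\gamma>0$.*

**(a)** *Suppose that $f$ is $C^1$, that $\mu(\Lambda)=1$, and that one of $E^+$, $E^-$ agrees $\mu$-almost everywhere with a continuous invariant subbundle of $T_{\overline U}M$. Then $\mu$ has a neighbourhood $\mathcal U$ such that, for large $n$,*
$$\mathrm{Leb}\{x\in U:\mathcal E_n(x)\in\mathcal U\}\le e^{n(h(\mu)-\Sigma_k(\mu)+\gamma)}.$$

**(b)** *Suppose only that $f$ is $C^{1+\alpha}$. Then, for some neighbourhood $\mathcal U$ of $\mu$ and some $\delta>0$, the same bound holds for the volume of*
$$\big\{x\in M:\ \mathcal E_n(x)\in\mathcal U,\ \tfrac1n\log\|\wedge^kD_xf^n\|>\Sigma_k(\mu)-\delta\big\}.$$

Recall that $\mu$ is *physical-like* if $\{x:p\omega(x)\cap\mathcal U\neq\emptyset\}$ has positive volume for every neighbourhood $\mathcal U$ of $\mu$.

**Corollary 5.**

**(a)** *Every physical-like measure satisfying the hypotheses of Theorem 4(a) has $h(\mu)\ge\Sigma_k(\mu)$.*

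**(b)** *Let $f$ be $C^{1+\alpha}$. For almost every $x\in M$ the following holds. If $\mathcal E_{n_i}(x)\to\mu$ along some sequence $n_i\to\infty$, the measure $\mu$ is $k$-separated, and $\frac1{n_i}\log\|\wedge^kD_xf^{n_i}\|\to\Sigma_k(\mu)$, then $h(\mu)\ge\Sigma_k(\mu)$.*

*In both cases $\mu$ satisfies Pesin's formula if $\lambda_k\ge0\ge\lambda_{k+1}$ holds $\mu$-almost everywhere.*

### 1.4 Comparison

Corollary 2 contains Theorems A and B of [BLT]. Condition (C) gives $\int\lambda_E\,d\nu<a<\int\lambda_F\,d\nu$ on $p\omega(x)$, so $\theta(x)=-\infty$. It also gives (2) with $Y=\{\lambda_E<a\}$, because
$$\min(\lambda_F-a,a-\lambda_E)\le\mathbf 1_Y(\lambda_F-a)^+-(a-\lambda_F)^+.$$
The hypotheses of their Theorem A(1) give $\lambda_E\le a$ on $\Lambda_0$ and $\theta(x)\le a<\chi_F(x)$, so (a) applies.

Corollary 2 goes further in three ways. Expansion is needed for only one limit measure, so a lower limit becomes an upper limit. Parts (a) and (c) need neither coordination between $E$ and $F$ nor a uniform bound on $E$. The measures are found among the components of the empirical limits of individual points, even for $C^1$ maps. For dominated splittings $\theta=-\infty$, and the hypothesis of (a) is that of [BY].

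A simple example shows that the hypothesis is strictly weaker. Take a surface flow with an attracting heteroclinic cycle between saddles $o_1,o_2$ with unstable exponents $u_1<u_2$. On an open set, the empirical limits are the measures $(1-t)\delta_{o_1}+t\delta_{o_2}$ with $t\in[t_-,t_+]\subset(0,1)$ [Ta]. Multiply the time-one map by a hyperbolic automorphism of $\mathbb T^2$ with exponent $\ell$. Let $F$ be the unstable direction of the automorphism and $E$ the sum of the remaining directions. Rescale time so that $\ell$ is slightly larger than $\bar u=(1-t_+)u_1+t_+u_2$. Then $\theta=-\infty$ and $\chi_F=\ell$ on an open set. There (C) would force $\bar u<a<\ell$, and then its integral at $t_+$ is at most $(\ell-\bar u)-t_+(u_2-\ell)<0$. The uniform bound in Theorem A(1) also fails, since $u_2>\ell$.

Corollary 5(a) contains the entropy inequality of [CCE]. It extends [LiY] to all unstable dimensions, to non-ergodic measures and to a single invariant bundle. Corollary 5(b) extends Tsujii's criterion to measures with zero exponents, to non-ergodic measures and to subsequential limits.

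I do not know whether $\theta$ can be removed from (1). Nor do I know whether (2) can be dropped from the SRB statement when $\dim E\ge2$.

**Sources of ideas.** Preballs at hyperbolic times come from [ABV, MCY], and the packing argument of Lemma 9 comes from [BY]. Lemma 8(v) and the two arguments of Section 5 are adapted from [BLT, §7] and are reproved here. Continuity of exponents is used in [Cp] as a substitute for domination, to obtain upper semicontinuity of entropy.

The main new steps are Lemmas 8 and 10 and Proposition 11. Lemma 8 allows discs to leave every cone around $F$ at intermediate times. Lemma 10 counts preballs without any cone invariance. Proposition 11 recovers cone conditions for secants after long non-dominated stretches.

## 2. Good times, and the proofs of Theorem 1, Corollary 2 and Theorem 3

Fix $L\ge2$ with $\|Df^{\pm1}\|\le L$. Put
$$\varphi_p^E=\tfrac1p\log\|Df^p|_E\|,\qquad \varphi_p^F=\tfrac1p\log m(Df^p|_F).$$
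Cut $[0,n)$ into blocks of length $p$ in the $p$ possible ways and average. This gives
$$\|Df^n|_E\|\le C_p\,e^{S_n\varphi^E_p},\qquad m(Df^n|_F)\ge C_p^{-1}e^{S_n\varphi_p^F}.\tag{3}$$
For an invariant measure $\nu$ on $\Lambda$, these functions converge in $L^1(\nu)$ to $\lambda_E$ and $\lambda_F$. Along powers of $2$, the integral of $\varphi_p^E$ decreases and that of $\varphi_p^F$ increases. For every $p$ we have $\int\varphi_p^F\,d\nu\le\int\lambda_F\,d\nu$.

Fix $p\ge1$ and a rational $c>0$. Call $n\ge1$ a *good time* for $x\in U$ if, for all $0\le j\le n$,
$$S_n\varphi_p^F(x)-S_j\varphi_p^F(x)\ge c(n-j),\qquad S_n\varphi_p^F(x)-S_j\varphi_p^E(x)\ge cn.\tag{4}$$
Let $T(x)$ be the set of good times. A *good limit* of $x$ is a limit point, as $N\to\infty$, of
$$\frac1N\sum_{n\in T(x),\ n<N}\delta_{f^nx},$$
for any choice of $(p,c)$. Every good limit $\eta$ satisfies $\eta\le\mu$ for some $\mu\in p\omega(x)$. Every point of its support is a limit of points $f^{n_i}x$ with $n_i\in T(x)$ and $n_i\to\infty$.

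**Proposition 6.** *For almost every $x\in U$, every good limit $\eta$ of $x$ is carried by $G\cap\{\lambda_F>0\}$. If $f$ is $C^{1+\alpha}$, then for almost every $x\in U\setminus\mathcal B$ every good limit also satisfies $\eta(H)=0$.*

This is proved in Sections 3–5. For a sequence $(R_n)$, call $n$ a *record* if $R_n\ge R_j$ for all $j\le n$.

### Proof of Theorem 1

Let $x$ satisfy Proposition 6. Put $G'=G$ for the first assertion and $G'=G\setminus H$ for the second. Thus $G'$ carries every good limit of $x$. Fix $\mu\in p\omega(x)$, $a\ge0$ and $t>\max(a,\theta(x))$.

Along powers of $2$, the continuous functions
$$\nu\mapsto\max\Big(t,\int\varphi_p^F\,d\nu\Big)-\int\varphi_p^E\,d\nu$$
increase on the compact set $p\omega(x)$. Their limit is everywhere positive, by the definition of $\theta(x)$. So for every large power of two $p$ and every small rational $c>0$, they exceed $2c$ on $p\omega(x)$. Fix such $p$ and $c$ with $a':=a+2c<t$. Since $\mathcal E_j(x)$ accumulates only on $p\omega(x)$, there is $C$ with
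$$S_j\varphi_p^E(x)\le\max\big(tj,\ S_j\varphi_p^F(x)\big)-2cj+C\qquad(j\ge0).\tag{5}$$

Put $R_n=S_n\varphi_p^F(x)-a'n$. Its increments are bounded by $b=\log L+t$. Let $\mathcal R_N$ be the set of records $n\le N$ with $R_n\ge(t-a)N$. For $n\in\mathcal R_N$ and $j\le n$,
$$\max\big(tj,\ S_j\varphi_p^F(x)\big)\le R_n+a'j\le S_n\varphi_p^F(x)-2c(n-j).$$
With (5), this gives $S_n\varphi_p^F(x)-S_j\varphi_p^E(x)\ge2cn-C$. Also $n\ge(t-a)N/b$. Hence $\mathcal R_N\subset T(x)$ for large $N$.

Fix an integer $\tau\ge1$. Let $I_N$ be the union of the intervals $[n,n')$ between consecutive elements of $\mathcal R_N$ with $n'-n\le\tau$. The rest of $[0,N)$ consists of:

* an initial interval, which is all of $[0,N)$ if $\mathcal R_N=\emptyset$, over which $R$ increases by at most $(t-a)N+b$;
* at most $N/\tau$ intervals between consecutive records, over each of which $R$ increases by at most $b$;
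* a final interval, over which the total increment of $R$ is at most $0$.

Choose a sequence of $N$ along which $\mathcal E_N(x)\to\mu$, the measures $\frac1N\sum_{j\in I_N}\delta_{f^jx}$ converge to some $\mu'\le\mu$, and the averages over good times converge to some $\eta$. Then
$$\int(\varphi_p^F-a')\,d(\mu-\mu')\le t-a+b/\tau.$$
Moreover $\mu'\le\sum_{i<\tau}f^i_*\eta$, so $\mu'$ is carried by $G'$. Therefore
$$\begin{aligned}\int_{\Lambda\setminus G'}(\lambda_F-a)^+d\mu-\int(a-\lambda_F)^+d\mu&\le\int(\lambda_F-a)\,d(\mu-\mu')\\&\le t-a+\frac b\tau+2c+\|\lambda_F-\varphi_p^F\|_{L^1(\mu)}.\end{aligned}$$
Let $\tau\to\infty$, then $c\to0$, then $p\to\infty$, and finally $t\downarrow\max(a,\theta(x))$. ∎

### Proof of Corollary 2

For (a), take $\mu\in p\omega(x)$ with $\int\lambda_F\,d\mu>\max(a,\theta(x))$. Then $\int(\lambda_F-a)^+d\mu$ exceeds the right side of (1). Hence $\int_G(\lambda_F-a)^+d\mu>0$.

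For (b), inequalities (1) and (2) give $\int_{G\cap Y}(\lambda_F-a)^+d\mu>0$. In the last assertion, suppose $x\notin\mathcal B$. The same argument then gives positive mass to $(G\setminus H)\cap\{\lambda_E<0<\lambda_F\}$, which is empty.

For (c), let $z\in G$ with $\lambda_F(z)>0$. Then $h(\mu_z)>0$. Ruelle's inequality for $f^{-1}$ gives a negative exponent, which must be $\lambda_E(z)$. Thus
$$G\cap\{\lambda_F>0\}\subset H\quad\text{when }\dim E=1.\tag{6}$$
Now apply the argument of (a) to both assertions of Theorem 1. ∎

### Proof of Theorem 3

Take $p=1$, and abbreviate $A_n=S_n\varphi_1^E(x)$ and $B_n=S_n\varphi_1^F(x)$. Since $\int|\det Df^n|\,d\mathrm{Leb}$ is constant, the Markov inequality and the Borel–Cantelli lemma give $A_n+B_n\le o(n)$ for almost every $x$. Take such an $x$ that also satisfies Proposition 6 for both orderings of the splitting.

Let $\chi>0$ be the upper exponent of $x$. After exchanging the bundles if necessary, $\limsup B_n/n=\chi\ge\limsup A_n/n$. Fix $0<\zeta<\frac12$ with $2\zeta\log L<(1-\zeta)\chi$, and put $R_n=B_n-\chi n/2$.

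For infinitely many $N$ we have $R_N\ge(1-\zeta)\chi N/2$. For these $N$, at least $\zeta\chi N/(2\log L)$ records $n\le N$ satisfy $R_n\ge(\frac12-\zeta)\chi N$. Such records tend to infinity with $N$ and satisfy $B_n\ge(1-\zeta)\chi n$.

For $j\le(1-2\zeta)n$ we have $A_j\le(1-2\zeta)\chi n+o(n)$. For the remaining $j\le n$,
$$A_j\le A_n+2\zeta n\log L\le-(1-\zeta)\chi n+2\zeta n\log L+o(n)\le0.$$
So for large $N$ these records are good times, for any fixed rational $0<c<\zeta\chi$. Hence $x$ has a nonzero good limit. Proposition 6 and (6) finish the proof. ∎

## 3. Geometry at good times

We use a classical lifting lemma (cf. [J]).

**Lemma 7.** *Let $B(x,s)$ be an open ball with compact closure in the interior of a $k$-manifold with a continuous Riemannian metric. Let $\Phi:B(x,s)\to\mathbb R^k$ be $C^1$ with $\|D\Phi\|,\|(D\Phi)^{-1}\|\le K$. Then $\Phi$ has a $C^1$ right inverse $\sigma$ on $B(\Phi(x),s/K)$, and $\sigma\circ\Phi=\mathrm{id}$ on $B(x,s/K^2)$.*

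*Proof.* Lift the radial segments of $B(\Phi(x),s/K)$, starting at $x$. A lift is at most $K$ times as long as its segment, so it stays in a compact subset of $B(x,s)$ and extends to the whole segment. Its endpoint depends continuously on the segment, and this defines $\sigma$. A path from $x$ of length less than $s/K^2$ projects into $B(\Phi(x),s/K)$. By uniqueness of lifts, it is the image under $\sigma$ of its projection. ∎

To prove Proposition 6 we may fix $(p,c)$. The sets where its conclusions fail are projections of Borel sets of pairs $(x,\eta)$. They are therefore analytic, hence Lebesgue measurable.

Locally, $U$ is smoothly foliated by $k$-discs whose tangent vectors $v=v_E+v_F$ satisfy $|v_E|\le|v_F|$. By Fubini's theorem, it suffices to fix one such compact disc $D\subset U$ and a compact subset $D'$ of its interior, and to treat almost every point of $D'$ for the volume of $D$. Constants may depend on $p,c,D,D'$.

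Give $D$ the Riemannian metrics $|v|_n=|Df^nv|$. Denote their distances by $d_n$, their volumes by $\mathrm{vol}_n$, and their open balls by $V_n(x,s)$.

**Lemma 8.** *There are $r>0$, $C_0\ge1$ and $n_0$ such that the following hold whenever $x\in D'$, $n\in T(x)$, $n\ge n_0$ and $y\in V_n(x,r)$.*

(i) *For $v\in T_yD$ and $0\le j\le n$,*
$$|v|_j\le C_0e^{-c(n-j)/2}|v|_n,\qquad |Df^nv_E|\le C_0e^{-cn/2}|Df^nv_F|.$$
*Consequently $d_j(x,y)\le C_0e^{-c(n-j)/2}d_n(x,y)$.*

(ii) *$C_0^{-1}e^{S_n\psi(y)}\le\frac{d\,\mathrm{vol}_n}{d\,\mathrm{vol}_0}(y)\le C_0e^{S_n\psi(y)}$.*

(iii) *$d_n(x,y)\le C_0\operatorname{dist}(f^nx,f^ny)$.*

(iv) *For $0<s\le r$ we have $C_0^{-1}s^k\le\mathrm{vol}_nV_n(x,s)\le C_0s^k$. Moreover, $V_n(x,r)$ can be cut into at most $C_0(r/s)^k$ sets of $d_n$-diameter less than $s$.*

(v) *If $f$ is $C^{1+\alpha}$, then $|S_n\psi(y)-S_n\psi(x)|\le C_0$.*

*Proof.* Choose $r_0$ so that $\varphi_p^E$ and $\varphi_p^F$ vary by less than $c/4$ over distances at most $r_0$. Suppose that $y\in D$ satisfies $\operatorname{dist}(f^jx,f^jy)\le r_0$ for $0\le j\le n$. Then (4) holds at $y$ with $c/2$ in place of $c$. By (3) and $|v_E|\le|v_F|$,
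$$|Df^jv_F|\le C_pe^{-c(n-j)/2}|Df^nv_F|,$$
$$|Df^jv_E|\le C_p^2e^{S_j\varphi_p^E(y)-S_n\varphi_p^F(y)}|Df^nv_F|\le C_p^2e^{-cn/2}|Df^nv_F|.$$
The projection onto $F$ along $E$ is uniformly bounded. So the displayed inequalities of (i) hold at $y$ with some constant $C$.

Take $r_1<r_0/C$, and consider a path from $x$ of $|\cdot|_n$-length less than $r_1$. As long as its points satisfy the condition above, its $|\cdot|_j$-length is at most $Cr_1<r_0$ for every $j\le n$. By continuity, all its points satisfy the condition. This proves (i) on $V_n(x,r_1)$. For large $n_0$, the case $j=0$ keeps this ball away from $\partial D$.

The projection onto $F$ along $E$ commutes with $Df^n$. Its restrictions to $T_yD$ and to $Df^nT_yD$ are uniformly bi-Lipschitz. This gives (ii).

Let $\Phi$ be $\exp_{f^nx}^{-1}\circ f^n$ followed by the projection onto $F(f^nx)$ along $E(f^nx)$. By (i) and continuity of $F$, we have $\|D\Phi\|,\|(D\Phi)^{-1}\|\le2$ on $V_n(x,r_1)$ for the metric $|\cdot|_n$, provided $r_1$ is small and $n_0$ is large. Put $r=r_1/4$. Lemma 7 gives a $2$-Lipschitz inverse $\sigma$ with
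$$\sigma(B(0,s/2))\subset V_n(x,s)\subset\sigma(B(0,2s))\quad(s\le r),\qquad d_n(x,y)\le2|\Phi(y)|.$$
This gives (iii) and (iv).

For (v), use exponential charts at the points $f^jx$. In these charts, let $A_j$ be the derivative of $f$ at $f^jy$, and let $F_j$ be the plane $F(f^jy)$. Let $\pi_j$ be the projection onto $F(f^jx)$ along $E(f^jx)$, and put $I_j=(\pi_j|_{F_j})^{-1}$. For small $r_0$ we have $\|I_j\|\le2$. Invariance of the splitting gives $\pi_{j+1}(D_{f^jx}f)I_j=Df|_{F(f^jx)}$. Hence
$$\big\|\pi_{j+1}A_jI_j-Df|_{F(f^jx)}\big\|\le C\operatorname{dist}(f^jx,f^jy)^\alpha.$$
By (i), these errors are small and have a bounded sum. So the product of the maps $\pi_{j+1}A_jI_j$ has determinant comparable to $e^{S_n\psi(x)}$. Since $A_jF_j=F_{j+1}$, this product equals $\pi_nA_{n-1}\cdots A_0I_0$, whose determinant is comparable to $e^{S_n\psi(y)}$. ∎

From now on we delete the integers below $n_0$ from $T(x)$. This does not change the good limits. Put $\rho=r/(2C_0+2)$. With $\omega$ the modulus of continuity of $\psi$, put
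$$\Omega(q)=\sum_{i=1}^q\omega(C_0re^{-ci/2})=o(q).$$

Let $A\subset D'$ be a nonempty Borel set, and let $n<n'$ be good times for all its points. Define
$$Q_n=\sup_{x\in A}\mathrm{vol}_n(A\cap V_n(x,\rho)),\qquad P(n,n')=\sup_{x,Y}\sum_{y\in Y}e^{-S_{n'-n}\psi(f^ny)}.$$
In the second supremum, $x\in A$ and $Y\subset A\cap V_n(x,\rho)$ is $\rho$-separated for $d_{n'}$.

**Lemma 9.** *For a constant $C$ independent of $A,n,n'$,*
$$Q_n\le Ce^{\Omega(n'-n)}P(n,n')\,Q_{n'},\qquad P(n,n')\le Ce^{\Omega(n'-n)},\qquad \mathrm{vol}_0(A)\le Ce^{2\Omega(n)}Q_n.$$

*Proof.* Let $y\in A\cap V_n(x,\rho)$. By Lemma 8(i), $V_{n'}(y,\rho)\subset V_n(x,r)$. By (i) and (ii), on $V_{n'}(y,\rho)$ the density $d\,\mathrm{vol}_n/d\,\mathrm{vol}_{n'}$ is within a factor $C_0^2e^{\Omega(n'-n)}$ of $e^{-S_{n'-n}\psi(f^ny)}$.

For a maximal $Y$, the balls $V_{n'}(y,\rho)$ cover $A\cap V_n(x,\rho)$. This gives the first inequality. For any $Y$, the balls $V_{n'}(y,\rho/2)$ are disjoint subsets of $V_n(x,r)$, so (iv) gives the second. The third follows from the same two arguments between times $0$ and $n$, with $D$ as the containing set. ∎

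## 4. Good limits are carried by $G\cap\{\lambda_F>0\}$

Put $K=C_0(Lr/\rho)^k$. Given $\gamma>0$, fix $\delta=\delta(\gamma)\in(0,\frac12)$ with
$$\delta\log(eK/\delta)+\delta(1+\|\psi\|_\infty)\le\gamma.$$
Given also an integer $\tau\ge1$, fix $\varepsilon=\varepsilon(\gamma,\tau)>0$ with $2C_0L^\tau\varepsilon<\rho$ and $\omega(\varepsilon)\le\delta$.

A *gap* of $x$ is an integer interval $[j,j')$ between consecutive elements of $T(x)\cup\{\infty\}$. It is *long* if $j'-j>\tau$.

Let $\ell\ge\tau/\delta$ be an integer, and let $\mathcal C\subset U$ be a finite set with
$$\sum_{z\in\mathcal C}e^{-S_\ell\psi(z)}<e^{-2\gamma\ell}.\tag{7}$$
Let $W$ be the union, over $z\in\mathcal C$, of the open Bowen balls
$$\{y\in U:\operatorname{dist}(f^jy,f^jz)<\varepsilon\ \text{ for }0\le j<\ell\}.$$
Call $n\in T(x)$ *deficient* if $f^nx\in W$ and at most $\delta\ell$ elements of $[n,n+\ell)$ lie in long gaps.

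**Lemma 10.** *Given $\gamma$, $\tau$ and $\kappa\in(0,1)$, there is $\ell_0$ with the following property. If $\ell\ge\ell_0$ and $\mathcal C$ satisfies (7), then for $\mathrm{vol}_0$-almost every $x\in D'$ the deficient times have upper density at most $\kappa$.*

*Proof.* For a deficient time $n$, let $n'$ be the largest good time that is at most $n+\ell$. The interval $[n',n+\ell)$ lies in one gap, so $n+\ell-n'\le\delta\ell$.

*Step 1: one block.* Suppose that $n$ is deficient for all points of $A$, with the same $n'$. We claim that
$$P(n,n')\le e^{-\gamma\ell}.\tag{8}$$
Take $Y$ as in the definition of $P$. Label each $y\in Y$ by a pair $(z,J)$. Here $z\in\mathcal C$ is the centre of a Bowen ball containing $f^ny$, and $J$ is the union of the long gaps of $y$ inside $[n,n')$. Thus $|J|\le\delta\ell$. We show that at most $K^{|J|}$ points have the label $(z,J)$.

Go through the maximal intervals of $J$ and of $[n,n')\setminus J$ in order. Their endpoints are good times for every point with this label. We maintain a partition of these points into classes whose $d_j$-diameter is at most $2\rho$ at the current endpoint $j$. At $j=n$ there is a single class.

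* Let $[j,j')$ be an interval of $J$. A class containing $y$ lies in $V_j(y,r)$. By Lemma 8(iv), we can cut it into at most $K^{j'-j}$ classes of $d_j$-diameter less than $\rho L^{-(j'-j)}$. Their $d_{j'}$-diameters are less than $\rho$.
* Let $[j,j')$ be an interval of the complement. We do not cut. Let $y,y'$ lie in one class, and let $i<i'$ be consecutive good times of $y$ in $[j,j']$, so that $i'-i\le\tau$. If $d_i(y,y')\le2\rho$, then Lemma 8(iii) gives $d_i(y,y')\le2C_0\varepsilon$. Hence $d_{i'}(y,y')\le2C_0L^\tau\varepsilon<\rho$. By induction, $d_{j'}(y,y')<\rho$.

At time $n'$ there are at most $K^{|J|}$ classes. Each is a single point, because $Y$ is $\rho$-separated.

There are at most $(e/\delta)^{\delta\ell}$ possible sets $J$. A point $y$ with label $(z,J)$ satisfies
$$S_{n'-n}\psi(f^ny)\ge S_\ell\psi(z)-\delta\ell(1+\|\psi\|_\infty).$$
Now (8) follows from (7) and the choice of $\delta$.

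*Step 2: many blocks.* Let $N\ge\ell$ and $s=\lceil\kappa N/(2\ell)\rceil$. If $x$ has more than $\kappa N$ deficient times below $N$, we can select $s$ of them with $n_{i+1}>n_i+\ell$. The number of possible sequences $(n_i,n_i')_{i\le s}$ is at most
$$\binom Ns\ell^s\le(2e\ell^2/\kappa)^s.$$
Fix one sequence, and let $A$ be the set of points of $D'$ that admit it.

Apply Lemma 9 to the $2s$ intervals determined by $0<n_1<n_1'<\dots<n_s<n_s'$, using (8) on each $[n_i,n_i')$. Since $\Omega(q)=o(q)$, an interval of length $q$ contributes a factor at most $C_1e^{\gamma\kappa q/8}$, where $C_1$ is independent of $\ell$ and $\mathcal C$. Each $[n_i,n_i')$ contributes a further factor $e^{-\gamma\ell}$. The total length is at most $2N\le4\ell s/\kappa$, and $Q_{n_s'}\le C_0\rho^k$. Hence
$$\mathrm{vol}_0(A)\le C_0\rho^k\big(C_1^2e^{-\gamma\ell/2}\big)^s.$$
For large $\ell$, the sum over all sequences is at most $C_0\rho^k2^{-s}$. This is summable in $N$, and the Borel–Cantelli lemma applies. ∎

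We now prove the first assertion of Proposition 6. Fix a countable dense subset of $U$. Discard the null sets of Lemma 10 for all rational $\gamma,\kappa$, all $\tau$, all $\ell\ge\ell_0$, and all finite subsets $\mathcal C$ of the dense set that satisfy (7). Let $x$ be a remaining point, and let $\eta$ be a good limit of $x$ along a sequence $N_i$.

Passing to a subsequence, assume that $\mathcal E_{N_i}(x)\to\mu\ge\eta$. Assume also that, for each $\tau$, the proportion of $[0,N_i)$ lying in gaps of length at most $\tau$ converges to a number $\beta_\tau$. Put $\beta=\sup_\tau\beta_\tau$.

Suppose that $\eta(\Lambda\setminus G)>0$. Then there are rational $\gamma,\kappa>0$ with $\eta(Z)>3\kappa$, where
$$Z=\Big\{z\in\Lambda_0:h(\mu_z)<\int\psi\,d\mu_z-2\gamma\Big\}.$$
Choose $\tau$ with $\beta-\beta_\tau<\delta\kappa$.

*Few good times fail the gap condition.* Fix any $\ell$ and any $\tau'>\tau$. Consider the good times $n<N_i$ whose window $[n,n+\ell)$ has more than $\delta\ell$ elements in long gaps.

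If the window meets a gap longer than $\tau'$, then it contains the left endpoint of that gap, because $n$ is good. There are at most $(\ell/\tau'+o(1))N_i$ such $n$. Every other window under consideration has more than $\delta\ell$ elements in gaps with length in $(\tau,\tau']$. Each integer lies in at most $\ell$ windows, so there are at most $\delta^{-1}(\beta-\beta_\tau+o(1))N_i$ of these. Letting $\tau'\to\infty$, we see that the good times failing the gap condition have upper density at most $\kappa$ along $(N_i)$.

*Many good times visit $W$.* Take a finite partition $\mathcal P$ of diameter less than $\varepsilon/2$, and put $\mathcal P^\ell=\bigvee_{j<\ell}f^{-j}\mathcal P$. By the Shannon–McMillan–Breiman theorem, for $\mu$-almost every $z$,
$$-\tfrac1\ell\log\mu(\mathcal P^\ell(z))\to h(\mu_z,\mathcal P)\le h(\mu_z).$$
Hence the sets
$$Z_\ell=\{z\in Z:\mu(\mathcal P^\ell(z))>e^{2\gamma\ell-S_\ell\psi(z)}\}$$
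satisfy $\mu(Z\setminus Z_\ell)\to0$. Fix $\ell\ge\ell_0$ with $\eta(Z_\ell)>3\kappa$.

Choose one point of $Z_\ell$ in each atom of $\mathcal P^\ell$ that meets $Z_\ell$. These points satisfy (7). Move them slightly into the dense set. We obtain a set $\mathcal C$ that satisfies (7) and has $Z_\ell\subset W$. Since $W$ is open, the good times $n$ with $f^nx\in W$ have lower density greater than $3\kappa$ along $(N_i)$.

So the deficient times have upper density at least $2\kappa$, which contradicts the choice of $x$. Thus $\eta$ is carried by $G$.

Finally, by (4), every $z\in\operatorname{supp}\eta$ satisfies $\sum_{i=1}^q\varphi_p^F(f^{-i}z)\ge cq$ for all $q\ge1$. Since $\eta\le\mu$, Birkhoff's theorem for $f^{-1}$ gives $\lambda_F(z)\ge\int\varphi_p^F\,d\mu_z\ge c$ for $\eta$-almost every $z$. ∎

## 5. Basins

Here $f$ is $C^{1+\alpha}$, and we prove the second assertion of Proposition 6. We use the stable manifold theorem and the absolute continuity theorem ([BP, Chapter 8], [PS]) in the following form.

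> **(P)** Let $\nu$ be an ergodic SRB measure with $\nu(H)=1$. For $\nu$-almost every $z$ and every small $s>0$, there are $\kappa_0>0$ and a compact set $\Gamma\subset B(\nu)\cap W^u_{\rm loc}(z)$ of positive leaf volume with the following properties. In exponential coordinates $(u,v)\in F(z)\times E(z)$, the stable manifold of each $w\in\Gamma$ contains a graph $\{(\Pi(w,v),v):|v|\le s\}$. The map $\Pi$ is continuous, is $\frac12$-Lipschitz in $v$, and satisfies $|\Pi|\le s$. For every compact $\Gamma'\subset\Gamma$ and every $|v|\le s$, we have $\mathrm{Leb}\,\Pi(\Gamma',v)\ge\kappa_0\,\mathrm{vol}(\Gamma')$.

To obtain this form, take $z$ to be a leafwise density point of the intersection of $B(\nu)$ with a Pesin block. The last inequality is the uniform bound for the Jacobians of the stable holonomies from $W^u_{\rm loc}(z)$ to the flat discs $\{v=\text{const}\}$.

Suppose that $x\in D'$ has a good limit $\eta\le\mu\in p\omega(x)$ that is carried by $G$ and has $\eta(H)>0$. By countability, $\eta(B(\nu))>0$ for some $\nu$ as in (P). The restriction of $\mu$ to $B(\nu)$ is a multiple of $\nu$. So some $z\in\operatorname{supp}\eta$ satisfies (P). Choose good times $n\to\infty$ with $f^nx\to z$.

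Apply Lemma 7 as in the proof of Lemma 8, now projecting onto $F(z)$. By Lemma 8(i), for a small fixed $s$ and all large $n$ in our sequence, $f^nV_n(x,\rho)$ contains the graph of a $\frac18$-Lipschitz map
$$g:\{|u|\le2s\}\to\{|v|\le s/2\}.$$
For $w\in\Gamma$, the contraction $v\mapsto g(\Pi(w,v))$ has a fixed point $t(w)$ that depends continuously on $w$. The part of the graph above the compact set $X=\{\Pi(w,t(w)):w\in\Gamma\}$ lies in $B(\nu)$.

For $0<\zeta<s/2$, consider the set
$$\{(\Pi(w,v),v):w\in\Gamma,\ |v-t(w)|\le\zeta\}.$$
By (P) and Fubini's theorem, its volume is at least $\kappa_0\mathrm{vol}(\Gamma)$ times the volume of a $\zeta$-ball in $E(z)$. It is contained in $\{(u,v):\operatorname{dist}(u,X)\le\zeta,\ |v-g(u)|\le2\zeta\}$. Letting $\zeta\to0$ gives $\mathrm{Leb}(X)\ge2^{k-d}\kappa_0\mathrm{vol}(\Gamma)$.

Since $\mathcal B$ is invariant, $\mathrm{vol}_n(\mathcal B\cap V_n(x,\rho))$ is therefore bounded below along our sequence. By Lemma 8(ii), (iv) and (v), there is an integer $j$ such that
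$$\mathrm{vol}_0V_n(x,r)\le j\,\mathrm{vol}_0(\mathcal B\cap V_n(x,\rho))\tag{9}$$
for infinitely many $n\in T(x)$.

It remains to show that the set $A_j$ of points $x\in D'\setminus\mathcal B$ with this property is null. Let $O\supset D'\setminus\mathcal B$ be open in $D$. Consider the balls $V_n(x,\rho)\subset O$ with $x\in A_j$ and $n\in T(x)$ that satisfy (9). By Lemma 8(i), every $x\in A_j$ is the centre of such a ball.

For each $n$ in increasing order, select a maximal family of these balls that are disjoint from each other and from those already selected. Every candidate $V_n(x,\rho)$ meets a selected ball $V_m(y,\rho)$ with $m\le n$. Then $d_m(x,y)\le(C_0+1)\rho<r$. So the enlarged selected balls $V_m(y,r)$ cover $A_j$. By (9), their total volume is at most $j\,\mathrm{vol}_0(\mathcal B\cap O)$. This can be made arbitrarily small by outer regularity. Proposition 6 is proved. ∎

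## 6. Proofs of Theorem 4 and Corollary 5

This section is independent of Sections 2–5, apart from Lemma 7 and the averaging argument behind (3).

Let $\hat M$ be the bundle of $(d-k)$-planes in $TM$, with a Riemannian metric for which the projection to $M$ is $1$-Lipschitz. Let $\hat f$ be the induced homeomorphism. For $\xi=(x,V)$, let $Df^n/V$ be the induced map $T_xM/V\to T_{f^nx}M/Df^nV$. Put
$$\hat\psi(\xi)=\log|\det(Df/V)|,\qquad\phi_p(\xi)=\frac1p\log\frac{m(Df^p/V)}{\|Df^p|_V\|}.$$
Let $\hat\mu$ be the lift of $\mu$ by the section $E^-$. It is isomorphic to $\mu$, so $h(\hat\mu)=h(\mu)$. Moreover $\int\hat\psi\,d\hat\mu=\Sigma_k(\mu)$, and $\phi_p\to\lambda_k-\lambda_{k+1}>0$ boundedly $\hat\mu$-almost everywhere.

Call a compact set $\mathcal A\subset\hat M$ *tame* if there is $R\ge1$ such that, for every $r_0>0$, some $\rho\in(0,r_0]$ has the following property. If $\xi=(x,V)$ satisfies $\hat f^j\xi\in\mathcal A$ for $0\le j\le q$, and $\operatorname{dist}(x,y)\le\rho R^{-q}$, then some $\xi'$ above $y$ satisfies $\operatorname{dist}(\hat f^j\xi,\hat f^j\xi')\le r_0$ for $0\le j\le q$.

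We use two examples.

* The graph over $f(\overline U)$ of a continuous invariant subbundle of $T_{\overline U}M$ is tame, for $f$ and for $f^{-1}$, with $R=L$. Indeed, the orbit segment of $y$ stays in $U$, and we take $\xi'$ on the graph.
* If $f$ is $C^{1+\alpha}$, then all of $\hat M$ is tame. This follows by iterating $\operatorname{dist}(\hat f\xi,\hat f\xi')\le C(\operatorname{dist}(\xi,\xi')+\operatorname{dist}(x,y)^\alpha)$.

**Proposition 11.** *Let $\mathcal A$ be tame and let $\gamma>0$. Then $\hat\mu$ has an open neighbourhood $\hat{\mathcal U}$ such that, for large $n$, the projection to $M$ of*
$$\hat X_n=\{\xi:\ \hat f^j\xi\in\mathcal A\text{ for }0\le j<n,\ \ \mathcal E_n(\xi)\in\hat{\mathcal U}\}$$
*has volume at most $e^{n(h(\mu)-\Sigma_k(\mu)+\gamma)}$.*

*Proof.* Fix $\delta>0$.

*Step 1: cutting an orbit into blocks.* As $c\to0$, we have $\int(2c-(\lambda_k-\lambda_{k+1}))^+d\mu=o(c)$. So we can choose $c>0$, a function $\phi=\phi_p$, and $\hat{\mathcal U}$ such that every $\nu\in\hat{\mathcal U}$ satisfies
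$$\int(2c-\phi)^+d\nu<c\delta,\qquad\int\hat\psi\,d\nu>\Sigma_k(\mu)-\delta.$$
As in (3), $\|Df^q|_V\|/m(Df^q/V)\le C_pe^{-S_q\phi(\xi)}$. Choose $\Theta>0$ and $w\ge1$ with
$$C_pe^{-\Theta}\le\tfrac1{16},\qquad C_pL^2\sum_{i\ge0}e^{-ci/2}\le\tfrac w8.$$

Fix $\xi=(x,V)\in\hat X_n$. Put $t_0=0$, and let $t_{i+1}$ be the least $t>t_i$ with
$$\sum_{t_i\le j<t}(\phi(\hat f^j\xi)-c)\ge\Theta.$$
Keep the times below $n$, and call the last one $t_*$. They cut $[0,n)$ into blocks. On each block, including $[t_*,n)$, the sum of $\phi-c$ is at most $\Theta+\|\phi\|_\infty$.

Let $J$ be the union of the blocks longer than $\tau$. Since $\phi-c\ge c-(2c-\phi)^+$,
$$c|J|-c\delta n\le(\Theta+\|\phi\|_\infty)\,n/\tau.$$
Fix $\tau$, independently of $\xi$ and $n$, so large that $|J|\le2\delta n$.

*Step 2: tangent cones.* The *slope* of a vector $v$ relative to a plane $V'$ is $|v^{V'}|/|v^\perp|$, for the orthogonal decomposition.

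Let $[s,t)=[t_i,t_{i+1})$ and $q=t-s$. Suppose that the orbit of $\xi'=(y,V')$ stays within $2r_0$ of the orbit of $\hat f^s\xi$ at times $0,\dots,q$. Take $r_0$ so small that $\phi$ varies by less than $c/2$ over distance $2r_0$. By the minimality of $t$,
$$S_q\phi(\xi')\ge\Theta,\qquad S_{q-j}\phi(\hat f^j\xi')\ge c(q-j)/2\quad(0\le j\le q).$$
Along the orbit of $\xi'$, the derivative is block triangular, with off-diagonal blocks of norm at most $L$. Expanding the product gives
$$\operatorname{slope}(Df^qv)\le C_pe^{-S_q\phi(\xi')}\operatorname{slope}(v)+C_pL^2\sum_{j=1}^qe^{-S_{q-j}\phi(\hat f^j\xi')}.$$
So vectors of slope at most $2w$ relative to $V'$ are sent to vectors of slope at most $w/4$ relative to $Df^qV'$.

From now on, use exponential charts at the points $f^jx$, and measure slopes there relative to the constant planes $Df^jV$. Let $g$ be $f^q$ written in the charts at $f^sx$ and $f^tx$. If $r_0$ is small in terms of $w$, then $Dg$ at $y$ sends vectors of slope at most $w$ to vectors of slope at most $w/2$.

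Fix such an $r_0$, and let $\rho$ be given by tameness. Put $\rho_1=\rho/(32(1+w)^2)$ and $R_1=RL^2$. Fix $\varepsilon>0$ with $2\varepsilon<\rho_1R_1^{-\tau}$, and so small that $\hat\psi$ varies by at most $\delta$ over distance $\varepsilon$. Let $B$ be the projection to $M$ of
$$\{\xi'\in\hat X_n:\operatorname{dist}(\hat f^j\xi',\hat f^j\xi)\le\varepsilon\text{ for }0\le j<n\}.$$
For $y\in B$, write $y_j=\exp_{f^jx}^{-1}(f^jy)$.

*Step 3: secant cones.* Let $y\ne y'$ lie in $B$. Suppose that $y_s'-y_s$ has slope at most $w$ and
$$|y_s'-y_s|<\rho_1R_1^{-q}.\tag{10}$$
We claim that $y_t'-y_t$ has slope at most $w$.

There is an affine $k$-plane through $y_s$ and $y_s'$ all of whose directions have slope at most $w$: take a translate of the graph of a linear map of rank at most one. By tameness, Step 2 applies at every point of the ball of radius $\rho R^{-q}/2$ about $y_s$ in this plane.

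On this ball, let $\Phi$ be $g$ followed by the orthogonal projection onto $(Df^tV)^\perp$. Then $\|D\Phi\|,\|(D\Phi)^{-1}\|\le4(1+w)L^q$. By Lemma 7 and (10), both $y_s$ and $y_s'$ lie in the image of one inverse branch $\sigma$, defined on a Euclidean ball. The map $g\circ\sigma$ parametrizes a graph over that ball, and its tangent vectors have slope at most $w/2$. The ball is convex, so the secants of the graph also have slope at most $w/2$. This proves the claim.

*Step 4: the volume of $B$.* Condition (10) is automatic when $q\le\tau$. For each longer block $[s,t)$, cut the $\varepsilon$-ball in the chart at $f^sx$ into at most $R_2^q$ Borel pieces of diameter less than $\rho_1R_1^{-q}$. Since $\varepsilon<\rho_1$, the constant $R_2$ depends only on $d$, $R$ and $L$. In particular it does not depend on $\delta$. This divides $B$ into at most $R_2^{2\delta n}$ classes.

Slice the initial chart by affine planes parallel to $V^\perp$. Two points in the same class and the same slice have a secant of slope $0$ at time $0$. By Step 3, their secant has slope at most $w$ at time $t_*$. So the map $y_0\mapsto y_{t_*}^\perp$ is injective on the intersection of a class with a slice. Its image lies in a ball of radius $\varepsilon$.

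Let $\xi'=(y,V')$ be a lift of $y$ as in the definition of $B$. By Step 2, the tangent plane of the slice is uniformly transverse to $V'$, and its image is uniformly transverse to both $Df^{t_*}V'$ and $Df^{t_*}V$. So the Jacobian of our map at $y_0$ is at least $C^{-1}e^{S_{t_*}\hat\psi(\xi')}$, with $C$ independent of $n$ and $\xi$.

For large $n$ we have $n-t_*\le2\delta n$, so
$$S_{t_*}\hat\psi(\xi')\ge n\big(\Sigma_k(\mu)-2\delta-2\delta\|\hat\psi\|_\infty\big).$$
The area formula and Fubini's theorem give
$$\mathrm{Leb}(B)\le C\exp\Big(n\big(-\Sigma_k(\mu)+2\delta(1+\|\hat\psi\|_\infty+\log R_2)\big)\Big).$$

*Step 5: counting.* After shrinking $\hat{\mathcal U}$, for large $n$ every $(n,\varepsilon)$-separated subset of $\hat X_n$ has at most $e^{n(h(\mu)+\delta)}$ points. Otherwise there would be $(n_i,\varepsilon)$-separated sets exceeding this bound, with $n_i\to\infty$, whose averaged empirical measures converge to $\hat\mu$. Misiurewicz's argument [W, proof of Theorem 8.6] would then give $h(\hat\mu)\ge h(\mu)+\delta$, which is false.

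The sets $B$ associated with a maximal separated set cover the projection of $\hat X_n$. Taking $\delta$ small in terms of $\gamma$ finishes the proof. ∎

### Proof of Theorem 4

**(a)** Replacing $x$ by $f(x)$ changes volumes by a bounded factor and empirical measures by $O(1/n)$. So it suffices to consider $x\in f(\overline U)$.

If $E^-$ extends, let $\mathcal A$ be the graph of the extension over $f(\overline U)$. Lifting measures to this graph is continuous, so Proposition 11 gives the bound.

If $E^+$ extends, apply Proposition 11 to $f^{-1}$, with $d-k$ in place of $k$. Its slow bundle is $E^+$. The sum of its fast exponents has integral $\Sigma_k(\mu)-\Delta$, where $\Delta=\int\log|\det Df|\,d\mu$.

Let $X=\{x\in f(\overline U):\mathcal E_n(x)\in\mathcal U\}$. For $x\in X$, the $f^{-1}$-orbit segment of length $n$ starting at $f^{n-1}x$ lies in $f(\overline U)$ and has empirical measure $\mathcal E_n(x)$. So for small $\mathcal U$ and large $n$,
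$$\mathrm{Leb}(f^{n-1}X)\le e^{n(h(\mu)-\Sigma_k(\mu)+\Delta+\gamma/2)},\qquad |\det Df^{n-1}|\ge e^{n(\Delta-\gamma/2)}\ \text{ on }X.$$
The bound for $\mathrm{Leb}(X)$ follows.

**(b)** Take $\mathcal A=\hat M$, and let $\hat{\mathcal U}$ be given by Proposition 11. For $x$ in the set to be estimated, let $V$ be spanned by the $d-k$ least expanded singular directions of $D_xf^n$. Then $S_n\hat\psi(x,V)=\log\|\wedge^kD_xf^n\|$. It suffices to show that $\mathcal E_n(x,V)\in\hat{\mathcal U}$ when $\mathcal U$ and $\delta$ are small and $n$ is large.

If this fails, a limit of such measures is an invariant measure $\hat\nu\ne\hat\mu$ that projects to $\mu$ and has $\int\hat\psi\,d\hat\nu\ge\Sigma_k(\mu)$. At an Oseledets regular point $z$ with $\lambda_k>\lambda_{k+1}$, the smallest exponent of $\wedge^{d-k}Df$ is simple, and its line is $\wedge^{d-k}E^-(z)$. Therefore
$$\lim_n\tfrac1nS_n\hat\psi(z,V)\le\lambda_1(z)+\dots+\lambda_k(z),$$
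with equality only for $V=E^-(z)$. Birkhoff's theorem now forces $\hat\nu=\hat\mu$, a contradiction. ∎

### Proof of Corollary 5

**(a)** Suppose that $h(\mu)<\Sigma_k(\mu)$. By Theorem 4(a) and the Borel–Cantelli lemma, $\mu$ has an open neighbourhood $\mathcal U$ that is disjoint from $p\omega(x)$ for almost every $x\in U$. The same then holds for almost every $x\in\bigcup_jf^{-j}U$. Shrink $\mathcal U$ so that all its elements give positive mass to $U$. Then no orbit that avoids $U$ has an empirical limit in $\mathcal U$. So $\mu$ is not physical-like.

**(b)** Consider the pairs $(\mu,\Sigma_k(\mu))$ with $\mu$ $k$-separated and $h(\mu)<\Sigma_k(\mu)$. By Theorem 4(b) and the Borel–Cantelli lemma, each such pair has an open neighbourhood that, for almost every $x$, contains
$$\big(\mathcal E_n(x),\ \tfrac1n\log\|\wedge^kD_xf^n\|\big)$$
for only finitely many $n$. These pairs lie in a separable metric space, so countably many of the neighbourhoods cover them all. Discard the corresponding null sets.

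The last assertion follows from Ruelle's inequality. ∎
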